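\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Hom}{\operatorname{Hom}}
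\newcommand{\str}{\operatorname{str}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\lin}{\operatorname{lin}}

\title{Feigin--Frenkel duality for the conifold via convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Proch\'azka and Rap\v{c}\'ak attached to the resolved conifold a family of vertex superalgebras with four integer labels. These are affine cosets of $\W$-superalgebras of $\gl_{K|L}$ with one distinguished Jordan block of each parity, and they were conjectured to satisfy a duality of Feigin--Frenkel type. Apart from a few special series, this is known only in the $\mathcal N=2$ case with a vanishing label. We prove it at generic level for all labels, including the non-simple cosets with four non-zero labels. The proof writes the coset as a convolution of a hook-type $\W$-superalgebra and transports its correlation functions along two kernels.
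\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a Lie superalgebra with a non-degenerate invariant form, and let $f$ be an even nilpotent element. Quantum Drinfeld--Sokolov reduction turns the affine vertex superalgebra of $\g$ into a $\W$-superalgebra \cite{KRW,KW}. Feigin--Frenkel duality \cite{FF} says in type $A$ that the principal $\W$-algebra of $\gl_K$ is unchanged when its shifted level $\psi$ is inverted. Gaiotto and Rap\v{c}\'ak \cite{GR} conjectured an extension to affine cosets of hook-type $\W$-superalgebras, and Creutzig and Linshaw \cite{CL} proved it for the simple cosets. Creutzig, Linshaw, Nakatsuka and Sato \cite{CLNS} then showed that dual hook-type algebras determine each other by \emph{convolution}, that is, by relative semi-infinite cohomology against a kernel vertex superalgebra.

Hook-type cosets correspond to the toric threefold $\C^3$. This paper treats the next one, the resolved conifold. For a superspace $E$, let $V^\psi(E)$ be the affine vertex superalgebra of $\gl(E)$ with the form
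\[
(\psi-\sdim E)\str(xy)+\str(x)\str(y).
\]
For $K\ge M\geq0$ and $L\ge N\geq0$, let $\W^\psi_{K,L,M,N}$ be the reduction of $V^\psi(\C^{K|L})$ at a nilpotent element of Jordan type $(K-M,1^M\,|\,L-N,1^N)$. A block of size zero stands for free fields; see \S\ref{sec:hook}. We set
\[
\X^\psi_{K,L,M,N}=\Com\big(V^\psi(\C^{M|N}),\,\W^\psi_{K,L,M,N}\big),\qquad 2\rho=K+N-L-M.
\]
Proch\'azka and Rap\v{c}\'ak \cite{PR} predicted that inverting $\psi$ exchanges $L$ and $M$. A mathematical formulation is given in \cite[\S2.4, \S2.6]{CKLSS2}, and for $\rho=\frac12$ in \cite[Conjecture 9.1]{CKLSS1}.

The case $L=1$, $M=N=0$ is the Feigin--Semikhatov duality \cite{CGN}. Creutzig, Kovalchuk, Linshaw, Song and Suh \cite{CKLSS1} proved the conjecture when $\rho=\frac12$ and one label vanishes, which includes Ito's conjecture. They treat a variant with $\rho=-\frac12$ in \cite{CKLSS2}. Their method needs a universal $\W_\infty$-algebra, constructed only for $\rho=\frac12$, and it needs the cosets to be simple. We remove both restrictions.

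\begin{maintheorem}\textup{(Theorem \ref{main})}
Let $K\ge L\ge N\ge0$ and $K\ge M\ge N$. Then
\[
\X^\psi_{K,L,M,N}\simeq \X^{1/\psi}_{K,M,L,N}
\]
as vertex superalgebras over $\C(\psi)$.
\end{maintheorem}

Parity reversal gives $\X^\psi_{K,L,M,N}=\X^{-\psi}_{L,K,N,M}$. The theorem therefore also yields $\X^\psi_{K,L,M,N}\simeq\X^{1/\psi}_{N,L,M,K}$ for $L\ge K\geq M$ and $L\geq N\ge M$. These are all the cases in which the predicted dual is again such a coset. The isomorphisms specialize to every $\psi$ outside a countable set.

For $\rho\ge0$ our algebras are the $X$-algebras of \cite{CKLSS2}. For $\rho<0$ that paper uses an iterated reduction, which is expected to differ from ours by free fermions. We do not prove this last comparison, which is the separate ``flip'' conjecture, and we do not treat rational $\psi$.

The proof has three steps. First we write $\X$ as a convolution $\cH*\cE$ of a hook-type algebra with an equivariant hook-type algebra. Its correlation functions become pairings of two rational sections of Knizhnik--Zamolodchikov connections, each determined by its local exponents. Next, as in \cite{CLNS}, we convolve with kernels. The quantum geometric Langlands kernel inverts $\psi$, and a $\beta\gamma$ kernel trades the size of the Jordan blocks against the rank of the affine subalgebra. This identifies the two sides once that rank is interpolated to a complex number. Finally, we recover the non-simple cosets as Jantzen quotients of the interpolating family.

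The kernel viewpoint on these dualities is already proposed in \cite[\S2.8, \S11]{CKLSS2}. Our characterization by exponents takes the place of the uniqueness theorem of \cite{CL}. It resembles that of Baker--Akhiezer functions \cite{CV}, with the kernels acting as shift operators. Jantzen filtrations of tensor categories appear in \cite{HW}. We also need an iterated reduction theorem of the kind conjectured in \cite{CFLN,CKLSS2}. Its proof, in Appendix \ref{app}, adapts the root exchange argument of \cite{GGS}; see \cite{AKM,GJ} for related results.

\section{Kernels}

\subsection{Knizhnik--Zamolodchikov connections}
Fix $n\ge1$, and write $y=(z_1,\dots,z_n,w_1,\dots,w_n)$ and $\VV=\C[S_n]$. For $m\ge n$ we identify $\VV$ with the $GL_m$-invariants in $(\C^m)^{\otimes n}\otimes(\C^{m*})^{\otimes n}$, where $\sigma$ joins the factor at $z_p$ to the factor at $w_{\sigma(p)}$. The Casimir tensor $\Omega_{uv}$ acts on two factors of the same kind by transposing them. On the factors at $z_p,w_q$ it acts as $-\pi_{pq}$, where, with $T=m$,
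\[
\pi_{pq}\sigma=T\sigma\ \text{ if }\sigma(p)=q,\qquad \pi_{pq}\sigma=\sigma\circ(p\ r)\ \text{ if }\sigma(r)=q,\ r\ne p.
\]
These formulas make sense for every $T\in\C$ and give flat connections
\[
\nabla^{T,\theta}_u=\partial_{y_u}-\theta\sum_{v\ne u}\frac{\Omega_{uv}}{y_u-y_v}.
\]
A $\VV$-valued function is \emph{symmetric} (\emph{antisymmetric}) if transposing two $z$'s or two $w$'s, together with their tensor factors, multiplies it by $1$ (by $-1$). We use three facts.
\begin{itemize}
\item[(K1)] The form $(\sigma,\tau)=T^{\#\text{cycles}(\sigma^{-1}\tau)}$ is non-degenerate unless $T\in\Z$ and $|T|<n$. It makes $\nabla^{T,-\theta}$ dual to $\nabla^{T,\theta}$.
\item[(K2)] The map $\sigma\mapsto\operatorname{sgn}(\sigma)\sigma$ turns $\nabla^{T,\theta}$ into $\nabla^{-T,-\theta}$. It exchanges symmetric and antisymmetric functions, and respects the forms up to sign.
\item[(K3)] For an integer $m\ge n$, $\nabla^{m,\theta}$ is irreducible for $\theta$ outside a countable set.
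\end{itemize}
For (K3), the $\Omega_{uv}$ act irreducibly on $\VV$ by Schur--Weyl duality, and the standard monodromies $1+2\pi\sqrt{-1}\,\theta\Omega_{uv}+O(\theta^2)$ are entire in $\theta$.

\subsection{Functions with prescribed exponents}
Assume $T\ne0$ and $T\theta\notin\Z\setminus\{0\}$. Expand in $\zeta=z_p-w_q$, keeping the variables other than $z_p$ fixed. There is a unique formal series $g=1+O(\zeta)$ with
\[
g^{-1}\nabla_{z_p}\,g=\partial_\zeta+\theta\pi_{pq}/\zeta .
\]
Its coefficients are rational in $T$ and $\theta$, and $g=1$ at $\theta=0$.

\begin{definition}\label{type}
Let $j\in\Z$. A symmetric or antisymmetric rational function $\phi$ is of \emph{type $j$} for $\nabla^{T,\theta}$ if
\begin{itemize}
\item[(a)] its only poles are along the divisors $z_p=w_q$;
\item[(b)] it is M\"obius covariant of weight $j/2$ in each variable;
\item[(c)] $g^{-1}\phi\in\zeta^{-j}(\im\pi_{pq})[[\zeta]]+(\ker\pi_{pq})[[\zeta]]$ for all $p,q$.
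\end{itemize}
\end{definition}

\begin{lemma}\label{unique}
Let $T$ be a variable or an integer with $|T|\ge n$, and let $\theta$ be generic. For each $j$ and each symmetry, the functions of type $j$ form a space of dimension at most one.
\end{lemma}
\begin{proof}
Conditions (a) and (b), with the bound $\max(j,0)$ on the pole orders, define a fixed finite-dimensional space. On it, (c) is a linear system whose coefficients are rational in $T,\theta$ and regular at $\theta=0$. So it suffices to treat $\theta=0$. Note that $\im\pi_{pq}$ is spanned by the $\sigma$ with $\sigma(p)=q$, and that $\ker\pi_{pq}$ is its orthogonal complement.

Let $\phi_\sigma$ be the coefficient of $\sigma$ in $\phi$ if $j\ge0$, and let $\phi_\sigma=(\phi,\sigma)$ if $j<0$. By (a) and (c), $\phi_\sigma\prod_p(z_p-w_{\sigma(p)})^j$ is a polynomial. By (b) it is bounded in each variable, hence constant. The symmetry determines all these constants from one of them.
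\end{proof}

\begin{lemma}\label{transport}
Let $B$ be a rational isomorphism from $\nabla^{T_1,\theta_1}$ to $\nabla^{T_2,\theta_2}$ which commutes with all transpositions, or anticommutes with all of them. Suppose that $l=T_2\theta_2-T_1\theta_1$ is an integer and that $T_1\theta_1,2\theta_1\notin\Z$. Let $\phi$ be of type $j$. If $\theta_2=\theta_1$, or if $\theta_2=\theta_1+1$ and $\phi$ is symmetric, then $B\phi$ is of type $j+l$.
\end{lemma}
\begin{proof}
Being horizontal, $B$ is regular off the diagonals and M\"obius covariant of weight $l/2$. Near a diagonal $\zeta=0$ with residue $\Omega$, use the formal gauges above. Then $B=\zeta^{\theta_2\Omega}B_0\zeta^{-\theta_1\Omega}$ with $B_0$ independent of $\zeta$, and only components with integral exponent can occur.

Along $z_p=w_q$, it follows that $B$ maps $\im\pi_{pq}$ to $\im\pi_{pq}$ with a factor $\zeta^{-l}$, and $\ker\pi_{pq}$ to $\ker\pi_{pq}$ with no factor. This gives (c). Along $z_p=z_q$ or $w_p=w_q$ the exponent on the $(\pm1)$-eigenspace of the transposition is $\pm(\theta_2-\theta_1)$. So $B$ is regular there in the first case. In the second case it has a simple pole whose residue kills the $(+1)$-eigenspace, where $\phi|_{\zeta=0}$ lies. This gives (a).
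\end{proof}

\subsection{Two kernels}
A horizontal section of $\nabla^{T_1,-\theta_1}\otimes\nabla^{T_2,\theta_2}$ gives a morphism $\nabla^{T_1,\theta_1}\to\nabla^{T_2,\theta_2}$ by (K1). For the correlation function of a kernel vertex superalgebra, this morphism is the effect of convolution on correlation functions.

The first kernel interpolates the $\beta\gamma$ system on $\C^{T_1}\otimes\C^{T_2}$.

\begin{lemma}\label{betagamma}
Let $D_\sigma=\prod_p(z_p-w_{\sigma(p)})^{-1}$. For generic $T,\theta$, the map $\phi\mapsto\sum_\sigma D_\sigma\,(\phi,\sigma)\,\sigma$ is an isomorphism $\nabla^{T,\theta}\to\nabla^{T+1/\theta,\theta}$ commuting with transpositions.
\end{lemma}
\begin{proof}
Invertibility follows from (K1). We must show that $\sum D_\sigma\,\sigma\otimes\sigma$ is horizontal, and by symmetry it suffices to check the equation in $z_1$. Its coefficient at $\sigma\otimes\sigma$ is $\partial_{z_1}D_\sigma=-D_\sigma/(z_1-w_{\sigma(1)})$. The other non-trivial coefficients are at $\sigma'\otimes\sigma$ with $\sigma'=\sigma\circ(1\ r)$. They say that
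\[
D_\sigma\Big(\frac1{z_1-z_r}-\frac1{z_1-w_{\sigma(r)}}\Big)
=\frac{\prod_{p\ne1,r}(z_p-w_{\sigma(p)})^{-1}}{(z_1-z_r)(z_1-w_{\sigma(1)})(z_1-w_{\sigma(r)})}
\]
is unchanged when $\sigma$ is replaced by $\sigma'$, which is clear.
\end{proof}

The constant $\sum\sigma$ is symmetric of type $0$. Apply the map of Lemma \ref{betagamma} and its inverse, and use Lemma \ref{transport} and (K2). We obtain a non-zero function of every type and symmetry over $\C(T,\theta)$. We take it to be polynomial in $T,\theta$ with coprime coefficients. By Lemma \ref{unique} it then also spans the solutions on each line $T=\pm m$ with $m\geq n$.

The second kernel was conjectured in \cite{CG} and constructed by Moriwaki. Write $V^\kappa_\lambda$ for the Weyl modules of $V^\kappa(\C^m)$.

\begin{theorem}[\cite{M}, {\cite[Theorem 2.2, Lemma 2.4]{CLNS}}]\label{kernel}
Let $\kappa_1,\kappa_2$ be irrational with $1/\kappa_1+1/\kappa_2=1$. Then $\bigoplus_\lambda V^{\kappa_1}_\lambda\otimes V^{\kappa_2}_{\lambda^*}$, summed over the dominant weights of $GL_m$, is a conformal vertex superalgebra extending $V^{\kappa_1}(\C^m)\otimes V^{\kappa_2}(\C^m)$. The top spaces for $\lambda=\C^m,\C^{m*}$ are odd, have weight $m/2$, and have a non-degenerate two-point function.
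\end{theorem}

Take $1/\kappa_1=1-\theta$. The $2n$-point function of these odd fields is horizontal, by the Sugawara construction. It is non-zero, since its most singular term is a product of two-point functions. By (K3), for generic $\theta$ and $m\geq n$ it is an isomorphism
\begin{equation}\label{Bm}
B_m\colon\nabla^{m,\theta-1}\longrightarrow\nabla^{m,\theta}
\end{equation}
anticommuting with transpositions.

\begin{theorem}\label{symm}
Let $\phi\neq0$ be antisymmetric of type $j$ for $\nabla^{T,\theta}$, and let $\phi'\ne0$ be symmetric of type $j'$ for $\nabla^{T,-\theta}$. Put $2h'=j-T\theta$ and $2h''=j'+T\theta$. For generic parameters and up to scalars, the family
\[
\big((\nabla^\alpha\phi,\phi')\big)_{\alpha\in\Z_{\geq0}^{2n}}
\]
depends only on $(\theta,h',h'')$. Denote it by $\Xi(\theta,h',h'')$. Then, up to scalars,
\[
\Xi(1-\theta,h',h'')=\Xi(\theta,h',h''),\qquad \big((\phi,\nabla^\alpha\phi')\big)_\alpha=\Xi(\theta,h'',h').
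\]
\end{theorem}
\begin{proof}
By (K3) the $\nabla^\alpha\phi$ span the generic fibre on each line $T=\pm m$, so the family is non-zero there. For any morphism $B$ we have
\begin{equation}\label{adj}
(\nabla^\alpha B\phi_1,\phi_2)=(\nabla^\alpha\phi_1,{}^tB\phi_2).
\end{equation}
Take for $B$ the map of Lemma \ref{betagamma}. By Lemmas \ref{unique} and \ref{transport}, the family for $(T,\theta;j,j')$ is proportional to the family for $(T+1/\theta,\theta;j+1,j'-1)$. This proves the first assertion. By (K2), $((\phi,\nabla^\alpha\phi'))_\alpha$ is the family for $(-T,\theta;j',j)$, which proves the last.

Now let $T=m\ge n$, and let $\phi''\neq0$ be symmetric of type $j-m$ for $\nabla^{m,\theta-1}$. By Lemma \ref{transport}, $B_m\phi''$ is a non-zero multiple of $\phi$, and ${}^tB_m\phi'$ is antisymmetric of type $j'+m$. By \eqref{adj} and (K2), the family for $(m,\theta;j,j')$ is proportional to the family for $(-m,1-\theta;j-m,j'+m)$. The latter has the same $h'$ and $h''$. So the $2\times2$ minors of the pair $\Xi(\theta,h',h'')$, $\Xi(1-\theta,h',h'')$ vanish on all the lines $T=m$. They are rational in $T$ and $\theta$, hence vanish identically.
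\end{proof}

\section{The cosets as convolutions}

\subsection{Hook-type reductions}\label{sec:hook}
We work over $\C(\psi)$ and use Dynkin gradings. On each $V^\psi(E)$-module below, $\gl(E)$ acts locally finitely with integral weights and the positive modes act locally nilpotently. The Sugawara weights of primary vectors lie in $(2\psi)^{-1}\Z$, so no two differ by a non-zero integer. Hence each such module is induced from its primary vectors.

Let $\mathcal A$ be an extension of $V^\psi(U\oplus\C^a)$. We write $H_a\mathcal A$ for its reduction at a nilpotent element acting by one Jordan block on $\C^a$ and by zero on $U$. For $a=0$ we let $H_0\mathcal A$ be the tensor product of $\mathcal A$ with the $\beta\gamma$ system on $U\oplus U^*$, whose fields have the parity of $U$. In all cases $H_a\mathcal A\supset V^{\psi-1}(U)$. Reversing parities gives the reduction $\bar H_b$ for an odd block of size $b$, which raises the level by one. The same convention for empty blocks is used in $\W^\psi_{K,L,M,N}$.

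By \cite[Theorem 4.1]{KW} and its proof, the reduction of an induced module is concentrated in degree zero and has a PBW basis. That proof only uses splittings given by the $\mathfrak{sl}_2$-triple. So its generators and contracting homotopies are equivariant for the centralizer of the triple, and natural in $U$.

\begin{theorem}\label{stages}
Let $a=K-M\le b=L-N$ and $U=\C^{M|N}$. Then $\W^\psi_{K,L,M,N}\simeq H_a\bar H_bV^\psi(U\oplus\C^{a|b})$, compatibly with the subalgebra $V^\psi(U)$.
\end{theorem}

There is nothing to prove for $a\le1$. The other cases are treated in Appendix \ref{app}.

\begin{remark}
\textup{In \cite{CKLSS2} the term $\str(x)\str(y)$ is omitted from the form. This does not affect the cosets at generic level. After tensoring with a rank one Heisenberg algebra, the two versions become the commutants, in one algebra, of two non-degenerate Heisenberg fields with trivial zero modes. A reflection exchanges these fields up to scale.}
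\end{remark}

\subsection{Generating fields}\label{sec:fields}
Fix $a\le b$ and a superspace $U$. Put
\[
d=b-a,\quad t=\sdim U,\quad E=U\oplus\C^a,\quad T=t+a,\quad \theta=\frac1{\psi+1},
\]
\[
\cH=\bar H_bV^\psi(E\oplus\C^{0|b}),\qquad \W=H_a\cH,\qquad \X=\Com(V^\psi(U),\W).
\]
The hook-type algebra $\cH$ is freely generated by the currents of $V^{\psi+1}(E)$, invariant fields of weights $1,\dots,b$, and a column $P$ and a row $\bar P$ of primary fields. The last two have weight $(b+1)/2$, parity opposite to $E$, and charges $\pm1$ under scaling of the odd block.

Let $C=\Com(V^{\psi+1}(E),\cH)$. Comparing weights and charges shows that $P(z)P$ and $\bar P(z)\bar P$ are regular. It also shows that the singular part of $P(z)\bar P$ lies in $V^{\psi+1}(E)\otimes C$. The component of this singular part in $1\otimes C$ is the identity matrix times
\[
\sw(z)=\sum_{r=0}^b\sw_rz^{r-b-1},\qquad \sw_r\in C_r.
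\]

\begin{lemma}\label{lax}
We may normalize $\sw_0=1$ and take $\sw_1,\dots,\sw_b$ as the invariant generators of $\cH$.
\end{lemma}
\begin{proof}
We may assume $b\geq1$. It suffices to check the claim in the classical limit, modulo $P$, $\bar P$ and the currents. There the bracket with $\bar P$ is a gauge transformation of $\partial+f+q$, with $f+q$ in the Slodowy slice of $\gl_b$. One prescribes the lowest component $\varepsilon$ of a vector $v\in\C^b$, and solves for the others so that $(\partial+f+q)v$ is a multiple of the highest vector. That multiple is $\mathsf L\varepsilon$, where $\mathsf L$ is the scalar Drinfeld--Sokolov operator of order $b$; compare \cite{DSKV}. So up to sign the bracket of $\bar P$ with $P$ is the symbol of $\mathsf L$. Its coefficients are a non-zero constant and free generators of the classical $\W$-algebra of $\gl_b$.
\end{proof}

For $a\ge1$, let $e\in\C^a$ and $e^*\in\C^{a*}$ be highest vectors with $e^*f^{a-1}e=1$, where $f$ is the nilpotent element defining $H_a$. For $a=0$, let $e$ and $e^*$ be the column and the row of $\beta\gamma$ fields. We obtain odd fields
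\[
G^+=e^*P,\qquad G^-=\bar Pe
\]
in $\X$, of weight $\Delta=1+d/2$. This is the lowest weight in charges $\pm1$.

The algebra $\X$ contains the commuting subalgebras $C$ and $C''=\Com(V^\psi(U),H_aV^{\psi+1}(E))$. Their conformal vectors $\omega'$ and $\omega''$ add up to that of $\X$, and we denote their modes by $L'_l$ and $L''_l$. The fields $G^\pm$ are primary for both, with weights
\begin{equation}\label{weights}
2h'=b+1-T\theta,\qquad 2h''=1-a+T\theta .
\end{equation}
Substituting in the central charge formula of \cite{KRW} shows that $\omega'$ and $\omega''$ have central charges $c(\theta,h')$ and $c(\theta,h'')$, where
\begin{equation}\label{cc}
c(\theta,h)=\lambda+\frac{\lambda^3-\lambda}{\theta(1-\theta)},\qquad\lambda=2h-1.
\end{equation}

\subsection{Correlation functions}
In this subsection $U$ is purely even and $E=\C^m$ with $m\ge n$. Let $\mathcal A=\bigoplus V^\kappa_\lambda\otimes C_\lambda$ be a conformal extension of $V^\kappa(\C^m)\otimes C_0$. Assume that $C_0$ is non-negatively graded, with one-dimensional weight zero space, and that $L_1$ kills its weight one space. The coefficient $\langle\,\cdot\,\rangle$ of the vacuum in $V^\kappa_0\otimes C_0$ is then M\"obius invariant and satisfies the affine Ward identities.

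\begin{lemma}\label{corr}
Let $Q,\bar Q$ be quasi-primary fields of $\mathcal A$ of weight $j/2$ and equal parity, which are primary for the currents and form two dual vector representations. Suppose that $Q(z)Q$ and $\bar Q(z)\bar Q$ are regular, and that the singular part of $Q(z)\bar Q$ lies in $V^\kappa_0\otimes C_0$. Then $\langle Q(z_1)\cdots Q(z_n)\bar Q(w_1)\cdots\bar Q(w_n)\rangle$ is of type $j$ for $\nabla^{m,1/\kappa}$.
\end{lemma}
\begin{proof}
Only (c) needs an argument. The product $Q(\zeta)\bar Q$ has a component in the vacuum sector and one in the adjoint sector. Each is the tensor product of the affine intertwining operator, which is unique up to scale, with an operator on multiplicity spaces. So the two corresponding parts of the correlation function are combinations, with scalar series as coefficients, of formal solutions of $\nabla_{z_p}$. These solutions have exponents $-m/\kappa$ and $0$ respectively. Hence the two parts lie in $g(\im\pi_{pq})((\zeta))$ and $g(\ker\pi_{pq})((\zeta))$. The first is $O(\zeta^{-j})$, because $V_0^\kappa\otimes C_0$ is non-negatively graded. The second is regular by assumption.
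\end{proof}

For algebras at levels $\kappa$ and $-\kappa$, write $\mathcal A*\mathcal B=H^{\frac\infty2+0}_{\mathrm{rel}}(\gl_m,\mathcal A\otimes\mathcal B)$. By \cite{FGZ} and \cite[Theorem 3.3]{CLNS}, the relative cohomology of $V^\kappa_\lambda\otimes V^{-\kappa}_{\mu^*}$ vanishes for $\lambda\ne\mu$. For $\lambda=\mu$ it is spanned by the invariant tensor in the top spaces.

\begin{proposition}\label{pairing}
There are an antisymmetric $\phi$ of type $b+1$ for $\nabla^{m,\theta}$ and a symmetric $\phi'$ of type $1-a$ for $\nabla^{m,-\theta}$ such that in $\X$
\[
\Big\langle\prod_{u=1}^{2n}\big((L'_{-1})^{\alpha_u}G^{\pm}\big)(y_u)\Big\rangle=(\nabla^\alpha\phi,\phi').
\]
Here $G^+$ is inserted at the $z_p$ and $G^-$ at the $w_p$.
\end{proposition}
\begin{proof}
Let $\kappa=\psi+1$, and let $\mathcal D=\bigoplus V^{-\kappa}_{\lambda^*}\otimes V^\kappa_\lambda$ be the chiral differential operators on $GL_m$. One has $\cH\simeq\cH*\mathcal D$ \cite{AG,Ar}. This isomorphism is the identity on $C$, and it sends $P$ and $\bar P$ to their contractions with the matrix coordinates of $GL_m$ and their inverses.

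Apply the additive functor $F=\Com(V^\psi(U),H_a(\cdot))$ to the factor of $\mathcal D$ at level $\kappa$, and put $\cE=F(\mathcal D)$. Write $\cH=\bigoplus C_\lambda\otimes V^\kappa_\lambda$. Both $F(\cH*\mathcal D)$ and $\cH*\cE$ equal $\bigoplus C_\lambda\otimes F(V^\kappa_\lambda)$. Their classes are represented by the same elements of the double complex, closed under both differentials. Hence
\[
\X\simeq\cH*\cE
\]
as vertex superalgebras. Under this isomorphism $G^+$ and $G^-$ are the contractions of $P$ and $\bar P$ with even fields $\Gamma,\bar\Gamma\in\cE$, obtained by pairing the matrix coordinates with $e^*$ and $e$.

The fields $\Gamma,\bar\Gamma$ have weight $(1-a)/2$, the lowest in their sectors. Their products are regular if $a\ge1$, because functions on $GL_m$ commute. If $a=0$, the only singularity is a scalar simple pole in $\Gamma(z)\bar\Gamma$. So Lemma \ref{corr} applies to $\Gamma,\bar\Gamma$ and gives $\phi'$. It also applies to $P,\bar P$ and gives $\phi$.

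The product of the vacuum functionals vanishes on coboundaries, so the correlation function of the $G^\pm$ is $(\phi,\phi')$. Finally, $L'_{-1}$ is $\partial$ minus the Sugawara translation on $\cH$. Inserting it at $y_u$ therefore applies $\nabla_u$ to $\phi$.
\end{proof}

\section{Duality in the conifold algebras}

\begin{theorem}\label{main}
If $K\ge L\ge N\ge0$ and $K\ge M\ge N$, then $\X^\psi_{K,L,M,N}\simeq\X^{1/\psi}_{K,M,L,N}$ over $\C(\psi)$.
\end{theorem}

\subsection{Interpolation}
Fix $a\le b$ and $t_0\in\Z$. Let $R$ be the localization of $\C(\psi)[t]$ at $(t-t_0)$, with fraction field $\F$. Consider Deligne's category of $GL_t$ over $R$ \cite{De}, the Karoubian tensor category generated by an object $U$ of dimension $t$ and its dual. If $M-N=t_0$, setting $U=\C^{M|N}$ gives a full tensor functor. Modulo $t-t_0$, its kernel on
\[
\Hom(1,U^{\otimes r}\otimes U^{*\otimes r})=R[S_r]
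\]
is the sum of the blocks of those partitions which contain the box in row $M+1$ and column $N+1$ \cite{BR,CW}. In particular, on finitely many given objects the functor is faithful modulo $t-t_0$ once $N$ is large.

The constructions of \S\ref{sec:fields} are natural in $U$. They define a vertex algebra $\W$ in the ind-completion of this category, with structure constants polynomial in $t$.

The invariant bilinear form of $\W$ is non-degenerate. So is its restriction to the summand spanned by the PBW monomials containing a current of $\gl(U)$. Indeed, both statements can be tested at $U=\C^{M|N}$ with $N$ large. There $\W$ is induced from its primary vectors, and it is simple by Theorem \ref{stages} and \cite[Theorem 3.6]{CL}.

The orthogonal complement $\cP$ of that summand is therefore self-dual. It consists of the primary vectors, and it is isomorphic to the symmetric algebra on the derivatives of the remaining generators. We put
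\[
\X_R=\Hom(1,\cP),\qquad \X_\F=\X_R\otimes_R\F .
\]
Then $\X_R$ is a vertex superalgebra which is free over $R$, and $\X_\F$ is simple.

The remaining generators are as follows. There are even invariants of weights $1,\dots,a$ and $1,\dots,b$, and two odd invariants of each weight $\Delta,\dots,(a+b)/2$. There are also a vector and a covector of each of the weights $(a+1)/2$ and $(b+1)/2$. Contracting vectors with covectors, we find that $\X_R$ has the character of a freely generated algebra with
\begin{equation}\label{char}
\text{two even generators in each weight }r\ge1,\quad\text{two odd ones in each weight }\Delta+i,\ i\geq0.
\end{equation}

\begin{lemma}\label{jantzen}
Let $\mathcal J^r$ be the image in $\X_R/(t-t_0)$ of $\{x\mid(x,\X_R)\subset(t-t_0)^rR\}$. If $M-N=t_0$, the coset for $U=\C^{M|N}$ is the quotient of $\X_R/(t-t_0)$ by $\mathcal J^{\min(M,N)+1}$.
\end{lemma}
\begin{proof}
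The specialization map is onto by fullness. Since $\cP$ is self-dual, the form identifies $\X_R$ with $\Hom(\cP,1)$ in each weight. So $\mathcal J^r$ is defined by the composition pairing $\Hom(\cP,1)\times\Hom(1,\cP)\to R$.

The assertion about the kernel now makes sense for any object in place of $\cP$, and it passes to sums and summands. We may thus take $U^{\otimes s}\otimes U^{*\otimes s}$. The pairing is then given by the central element $\sum t^{\#\text{cycles}(\sigma)}\sigma$, which acts on the block of a partition $\mu$ by
\[
\prod_{(i,j)\in\mu}(t+j-i).
\]
Its order at $t_0$ is the number of boxes with $i-j=M-N$. This exceeds $\min(M,N)$ exactly when $(M+1,N+1)\in\mu$.
\end{proof}

\subsection{Generators}
We call the case $a=t_0=0$ \emph{exceptional}.

\begin{lemma}\label{gen}
The algebra $\X_R$ is generated over $R$ by $\omega'$ and $G^\pm$, together with $\sw_1,\dots,\sw_b$ in the exceptional case.
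\end{lemma}
\begin{proof}
By Nakayama's lemma we may set $t=t_0$.

\emph{A criterion.} Let $\varsigma$ be the map to Zhu's $C_2$-algebra. For $\cH$ this algebra is free on $P$, $\bar P$, the $\sw_r$, and the matrix of currents. Let $\xi$ be $\pm\theta$ times that matrix, with the sign chosen so that $\varsigma(L'_{-1}Q)=-\xi\,\varsigma(Q)$ for a primary column $Q$. Passing to $\W$ adjoins $e,e^*$ if $a=0$. If $a\geq1$, it restricts $\xi$ to the Slodowy slice at $f$, after a harmless rescaling of $f$.

The invariants of the $C_2$-algebra of $\W$ form a free supercommutative algebra on the connected diagrams. Let $\lin$ be $\varsigma$ followed by projection onto the connected diagrams other than closed loops. Put
\[
\sw_{b+1+i}=\str\big((-\xi)^iP\bar P\big),\qquad \sv_r=e^*\xi^{a-1+r}e .
\]
The elements $\sw_r,\sv_r$ $(r\ge1)$ and $e^*\xi^iP,\ \bar P\xi^ie$ $(i\ge0)$ have linearly independent projections. To see this, expand the matrix products as sums over paths. In low weights the connected terms give the invariant generators of $\W$, up to a triangular change. In higher weights they give the contractions of a vector with a covector through a power of $\xi|_U$.

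Suppose that these projections are spanned by the images under $\lin$ of some homogeneous elements of $\X_R/(t-t_0)$, with the weights \eqref{char}. The invariants of the associated graded of $\W$ for Li's filtration are again free on connected diagrams. In them, the derivatives of our elements have independent linear terms. So their PBW monomials are independent, and by \eqref{char} they span.

\emph{The odd generators.} The fields $G^\pm_i=(L'_{-1})^iG^\pm$ have symbols $\pm e^*\xi^iP$ and $\pm\bar P\xi^ie$, as required.

\emph{The even generators.} Let $\Psi_i(z)=\varsigma\big(((L'_{-1})^iP)(z)\bar P\big)$. The Sugawara formula gives
\[
\Psi_{i+1}=\mathsf D\Psi_i,\qquad \mathsf D\Psi=\partial_z\Psi-\xi\Psi+\theta z^{-1}\str(\Psi)\,\mathrm{id}.
\]
By \S\ref{sec:fields}, $\Psi_0$ is $P\bar P$ plus the singular part of $\sw(z)\mathsf k(z)$. Here $z^{-T\theta}\mathsf k(z)$ is the symbol of the affine intertwining operator into the vacuum module. It is killed by $\mathsf D$, so $\mathsf k=e^{z\xi}+O(\theta)$. Consequently the singular part of $\Psi_i$ is that of
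\begin{equation}\label{lead}
(\partial_z^i\sw)(z)\,e^{z\xi}+\theta\sum_{u+v=i-1}\sw_{b+1+v}\,(\partial_z-\xi)^uz^{-1},
\end{equation}
up to terms of higher order in $\theta$ in each of the two summands.

Given $r\ge1$, choose $i,l\ge0$ with $r=d+1+i-l$, and write
\[
\lin\big((G^+_i)_{(l)}G^-\big)=A_{i,l}\,\sw_r+B_{i,l}\,\sv_r .
\]
Let $a\ge1$. We must take the coefficient of $z^{-l-1}$ in $e^*\Psi_ie$. Now $e^*\xi^ue$ is $0$ for $u<a-1$ and $1$ for $u=a-1$. So to leading order in $\theta$, \eqref{lead} gives
\[
B_{i,l}=\frac{(-1)^i(b+i)!}{b!\,(a-1+r)!},\qquad
A_{i,l}=\frac{(a-1+l)!}{(a-1)!}\cdot
\begin{cases}(-1)^i/(b-r)!&(r\le b),\\(-1)^{a-1+l}\,\theta&(r>b).\end{cases}
\]
Thus $A_{i,l}$ and $B_{i,l}$ are non-zero, and as $\theta\to0$
\begin{equation}\label{ratio}
A_{i+1,l+1}/A_{i,l}\to-(a+l),\qquad B_{i+1,l+1}/B_{i,l}\to-(a+l+r).
\end{equation}
The limits differ. So $(G^+_i)_{(l)}G^-$ and $(G^+_{i+1})_{(l+1)}G^-$ give both $\sw_r$ and $\sv_r$.

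Let $a=0$. Then $e^*\Psi_ie$ is replaced by $e^*\Psi_ie\pm z^{-1}\str\Psi_i$, and the formula for $B_{i,l}$ is unchanged. For $r>b$ take $l=0$. Then $A_{i,0}=\pm1+O(\theta)$ and $A_{i+1,1}=O(\theta)$, so \eqref{ratio} holds. For $r\le b$ we get
\[
A_{i,l}=\pm(-1)^it_0\,\frac{(l-1)!}{(b-r)!}+O(\theta),
\]
so \eqref{ratio} holds if $t_0\ne0$. If $t_0=0$, then $\sw_r$ is among the given generators, and $B_{i,l}\ne0$ supplies $\sv_r$.
\end{proof}

Define $\gamma\in R$ by $G^+_{(2\Delta-1)}G^-=\gamma\mathbf 1$. The fields $G^\pm$ span the lowest weight spaces of $\X_R$ in charges $\pm1$. For $a\ge1$ they are invariant generators of $\W$, so self-duality of $\cP$ shows that $\gamma$ is a unit. For $a=0$ we have $\gamma=\pm t$. Hence
\begin{equation}\label{val}
\operatorname{ord}_{t_0}\gamma=1\ \text{ in the exceptional case},\qquad\operatorname{ord}_{t_0}\gamma=0\ \text{ otherwise}.
\end{equation}

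\begin{proposition}\label{generic}
The algebra $\X_\F$, with its fields $\omega',\omega'',G^+,\gamma^{-1}G^-$, is determined by $(\theta,h',h'')$. It is unchanged by $\theta\mapsto1-\theta$. It is also unchanged when $(h',\omega')$ is exchanged with $(h'',\omega'')$.
\end{proposition}
\begin{proof}
Consider the correlation functions of the $G^\pm_i$. By Proposition \ref{pairing} and Lemma \ref{unique}, they are proportional to $\Xi(\theta,h',h'')$ for all large integers $t$. They are rational in $t$, so this holds over $\F$. The constant of proportionality is fixed by the most singular term of the member $\alpha=0$, which is a product of two-point functions.

Since $L''_{-1}=\partial-L'_{-1}$, insertions of $L''_{-1}$ give the family $(\phi,\nabla^\alpha\phi')$. The Virasoro Ward identities then determine all correlation functions of $\omega',\omega'',G^\pm$ from $\Xi$, the weights $h',h''$, and the central charges \eqref{cc}. These data have the stated symmetries, by Theorem \ref{symm} and \eqref{cc}.

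Finally, $\X_\F$ does not depend on $t_0$, so Lemma \ref{gen} with $t_0\neq0$ shows that these fields generate it. As it is simple, it is determined by their correlation functions.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
After a parity reversal if necessary, Theorem \ref{stages} presents both sides in the form of \S\ref{sec:fields}. Table \ref{tab} lists their parameters. We mark those of the dual side with a star.

\begin{table}[h]
\caption{Parameters of the two sides}\label{tab}
\begin{tabular}{|c|ccccc|}
\hline
Case&$a$&$b$&$t_0$&$t_0+a$&$\theta$\\ \hline
$\rho\le0$&$K-M$&$L-N$&$M-N$&$K-N$&$1/(1+\psi)$\\
dual&$K-L$&$M-N$&$L-N$&$K-N$&$1/(1+\psi^{-1})$\\ \hline
$\rho>0$&$L-N$&$K-M$&$N-M$&$L-M$&$1/(1-\psi)$\\
dual&$M-N$&$K-L$&$N-L$&$M-L$&$1/(1-\psi^{-1})$\\ \hline
\end{tabular}
\end{table}

In both cases $d^*=d$ and $\theta^*=1-\theta$. Identify $R^*$ with $R$ by
\[
(t^*-t^*_0)(1-\theta)=\mp(t-t_0)\,\theta,
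\]
with the upper sign for $\rho\le0$ and the lower sign for $\rho>0$. By \eqref{weights}, $(h'^*,h''^*)$ equals $(h'',h')$ if $\rho\le0$, and equals $(h',h'')$ if $\rho>0$. Proposition \ref{generic} gives an isomorphism
\[
\iota\colon\X_\F\longrightarrow\X^*_\F,\qquad G^+\mapsto G^{+*},\quad G^-\mapsto(\gamma/\gamma^*)\,G^{-*}.
\]
It exchanges $\omega'$ and $\omega''$ in the first case and preserves them in the second.

We claim that $\iota(\X_R)=\X^*_R$. For $\rho\le0$, either side is exceptional exactly when all four labels are equal, and then $b=0$. For $\rho>0$, either side is exceptional exactly when $L=M=N$, and then $b=b^*$. So $\gamma/\gamma^*$ is a unit by \eqref{val}. The claim now follows from Lemma \ref{gen}, except when $\rho>0$ and $L=M=N$.

In that case we must also compare the $\sw_r$ for $r\le b$. The element $\gamma^{-1}G^+_{(b+1-r)}G^-$ lies in $C\otimes C''$ over $\F$, and $\sw_r$ is its component in $\ker L_0''$. Since $\iota$ preserves $\omega''$, it sends $\sw_r$ to $\sw_r^*$. This proves the claim.

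The map $\iota$ preserves the conformal vector, hence the invariant form, hence the subspaces $\mathcal J^r$. We have $\min(M,N)=N=\min(L,N)$. By Lemma \ref{jantzen}, both $\X^\psi_{K,L,M,N}$ and $\X^{1/\psi}_{K,M,L,N}$ are the quotient of $\X_R/(t-t_0)$ by $\mathcal J^{N+1}$. \qed

\appendix
\section{Proof of Theorem \ref{stages}}\label{app}

\subsection{Cancelling constraints}
Let $\g=\gl(E\oplus\C^{0|b})$, and let $V$ be its affine vertex superalgebra. A \emph{datum} $(\nn,\mathsf N,\nu)$ consists of the following:
\begin{itemize}
\item a graded subalgebra $\nn$ which is positive for some real grading of $\g$;
\item a symplectic superspace $\mathsf N$, with its algebra $\Phi(\mathsf N)$ of neutral free fields;
\item an even linear map $\nu\colon\nn\to\Phi(\mathsf N)$ with $[\nu(u)_\lambda\nu(v)]=\nu([u,v])$, whose values are polynomials of degree at most two in the generators.
\end{itemize}
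Its complex is the BRST complex $V\otimes\Phi(\mathsf N)\otimes\Lambda(\nn)$ of the currents $J^u+\nu(u)$, with ghosts $\varphi,\varphi^*$.

\begin{lemma}\label{cancel}
Let $\nn=\nn'\oplus Y$ be a graded decomposition with $[\nn,\nn]\subset\nn'$, and let $y_i$ be a basis of $Y$. Let $q_i$ span an isotropic subspace $\mathsf Q\subset\mathsf N$. Suppose that $\nu(y_i)$ is linear, that $[\nu(y_i)_\lambda q_j]=\delta_{ij}$, and that $\nu(\nn')$ commutes with $\mathsf Q$. Then the data $(\nn,\mathsf N,\nu)$ and $(\nn',\mathsf Q^\perp/\mathsf Q,\nu|_{q=0})$ have isomorphic cohomology algebras. If everything is $\gl(U)$-stable, the isomorphism respects the currents of $\gl(U)$.
\end{lemma}
\begin{proof}
Choose isotropic vectors $p_i$ dual to the $q_i$. Let $\mathcal C$ and $\mathcal C'$ be the two complexes. Let $S$ be generated by the $q_i$ and the ghosts $\varphi^*_i$ of $Y$, and let $S^\vee$ be generated by the $p_i$ and $\varphi_i$. Then $\mathcal C=\mathcal C'\otimes S\otimes S^\vee$ as a vector space. The BRST field is $\sum\pm\varphi_i^*p_i$ plus an element of $\mathcal B=\mathcal C'\otimes S$. Killing the augmentation ideal $S_+$, we obtain homomorphisms of differential vertex superalgebras
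\[
\mathcal C\hookleftarrow\mathcal B\twoheadrightarrow\mathcal C'.
\]

Filter $\mathcal C$ by degree in $S^\vee$. The associated graded complex is $\mathcal B$ tensored with the Koszul complex $\varphi_i\mapsto\pm p_i$. The filtration is exhaustive and bounded below, so the first map is a quasi-isomorphism.

On $\mathcal B$ the differential is $\delta=\delta'+\delta_S+\delta_+$. Here $\delta'$ is the differential of $\mathcal C'$, and $\delta_S$ is the Koszul differential $q_i\mapsto\pm\varphi_i^*$. The term $\delta_+$ is a sum of operators $c_{(l)}\otimes s_{(-l-1)}$ with $l\ge0$, $c\in\mathcal C'$ and $s\in S_+$.

Give currents, neutral fields, $\varphi$ and $\varphi^*$ the weights $1,\frac12,\frac34,\frac14$. Then $\mathcal C'$ is non-negatively graded, with finite-dimensional weight spaces. Each $c$ either has weight less than $1$, or is the current of some $y_i$ including its ghost term. So each $c_{(l)}$ either lowers the weight, or preserves it and raises the real grading. Every sufficiently long product of these operators therefore kills a given vector.

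Let $\eta$ be the Koszul homotopy on $S_+$. On $\mathcal C'\otimes S_+$ the chain map $[\delta,\eta]=1+[\delta_+,\eta]$ is invertible, since $[\delta_+,\eta]$ is locally nilpotent. It is also null-homotopic. So $\mathcal C'\otimes S_+$ is acyclic, and the second map is a quasi-isomorphism.

Finally, the part of a $\gl(U)$-current outside $\mathcal B$ is a sum of terms $p_iq_j\pm\varphi_i\varphi_j^*$. Modulo $\mathcal C'\otimes S_+$, each is $\pm\delta(\varphi_iq_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{stages}}
Assume $2\le a\le b$. Write $\g=\ag\oplus\bg\oplus\pg$, where $\ag=\gl(\C^{0|b})$, $\bg=\gl(E)$, and $\pg$ is the off-diagonal part. Let $f_1\in\ag$ and $f_2\in\bg$ be the two nilpotent elements, and put $f=f_1+f_2$. Let $\pg_{i,j}$ be the part of $\pg$ with Dynkin degrees $i$ for $f_1$ and $j$ for $f_2$.

Let $\mathcal C_1$ be the complex computing $\cH$. By \S\ref{sec:hook}, $\cH$ is a subalgebra of $\mathcal C_1$ containing the currents of $\bg$, and $\mathcal C_1/\cH$ has a $\bg$-equivariant contracting homotopy. The primary vectors of $\mathcal C_1/\cH$ form a direct summand, from which the whole complex is induced. So $\mathcal C_1/\cH$ is also contractible over the affine algebra of $\bg$. It follows that $H_a\cH$ is the cohomology of the total complex of the two reductions.

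This total complex belongs to the datum $D_0$ with
\[
\nn=\ag_{>0}\oplus\bg_{>0}\oplus\bigoplus_{i\ge1/2}\pg_{i,j},\qquad\mathsf N=\bg_{1/2}\oplus\bigoplus_j\pg_{1/2,j}.
\]
The form on $\mathsf N$ comes from $f_2$ on the first summand and from $f_1$ on the second. The map $\nu$ is $u\mapsto(f|u)+\Phi_{\bar u}$, where $\bar u$ is the projection to $\mathsf N$, plus the quadratic currents by which $\bg_{>0}$ acts on the second summand.

For $0<s\le1$, define $D_s$ by
\[
\nn_s=\ag_{>0}\oplus\bg_{>0}\oplus\bigoplus_{i+sj\ge1/2}\pg_{i,j},\qquad\mathsf N_s=\bg_{1/2}\oplus\bigoplus_{i+sj=1/2}\pg_{i,j},
\]
with the form $(f|[\cdot,\cdot])$ and with $\nu(u)=(f|u)+\Phi_{\bar u}$. Brackets of elements of $\nn_s\cap\pg$ lie in $\ag_{\ge1}\oplus\bg_{\ge1/s}$. It follows that $\nn_s$ is a subalgebra and that $\nu$ is a homomorphism. It also follows that $f_2$ contributes to the form on $\mathsf N_s\cap\pg$ only when $s=1$.

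Suppose that $\pg_{i,j}\neq0$ and $i+sj=\frac12$. Then $|i-\frac12|\le|j|\le(b-1)/2$, because $a\le b$. Since $i-\frac12\in\frac b2+\Z$, we get $|i-\frac12|\le\frac b2-1$. So $i$ and $1-i$ are both weights of $\C^b$, and $f_1$ pairs $\pg_{i,j}$ perfectly with $\pg_{1-i,-j}$. Thus $D_s$ is a datum for $s<1$. The datum $D_1$ is the one defining $\W^\psi_{K,L,M,N}$.

The datum $D_s$ is constant between finitely many values of $s$. At such a value $s_0>0$, split $\mathsf N_{s_0}\cap\pg$ according to the sign of $j$. Apply Lemma \ref{cancel} with $Y$ the part $j>0$ and $\mathsf Q$ the part $j<0$. Its hypotheses hold even for $s_0=1$: the form only pairs degrees with $j+j'\in\{0,1\}$, so the pairing of $Y$ with $\mathsf Q$ is triangular with invertible diagonal blocks. The resulting datum is $D_{s_0-\epsilon}$. For $s_0<1$, exchanging the two parts gives $D_{s_0+\epsilon}$.

It remains to pass from $D_0$ to $D_\epsilon$. Apply Lemma \ref{cancel} repeatedly, with $Y=\pg_{1/2,-j}$ and $\mathsf Q=\pg_{1/2,j}$ for the largest remaining $j>0$. Each time $\bg_{>0}$ kills $\mathsf Q$, and $[\nn,\nn]$ has no component in $Y$. At the end only $\pg_{1/2,0}$ remains, and the quadratic currents vanish. This is the datum $D_\epsilon$.

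Hence $D_0$ and $D_1$ have isomorphic cohomology, compatibly with $V^\psi(U)$. \qed

\end{document}
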